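\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[round]{natbib}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\st}{\mathcal{E}}
\newcommand{\SR}{\mathcal{S}}
\newcommand{\CR}{\mathcal{C}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Va}{V_\alpha}
\newcommand{\Ra}{R_\alpha}
\newcommand{\Ga}{G_\alpha}
\newcommand{\ind}[1]{\mathbf{1}_{#1}}
\newcommand{\dg}{\mathbf{n}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{cor}[teo]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[teo]{Remark}
\newtheorem{example}[teo]{Example}

\title{\textbf{Optimal Stopping for Continuous Markov Processes:}\\
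\large\emph{when the Green kernel verification theorem has a converse}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a strong Markov process with continuous paths and a reward $g=\int f(y)\Ga(\cdot,dy)$, the verification theorem of Crocce gives conditions on a set $S$ under which the value function of the perpetual optimal stopping problem is $\int_S f(y)\Ga(\cdot,dy)$. We find all the processes for which this formula always yields the solution. They are those whose excursions away from any compact set start from a null set. For a symmetric diffusion this means that the speed measure is singular to every harmonic measure. Absence of atoms, which is the right condition on the line and had been proposed in general, is therefore not sufficient. For planar Brownian motion with a speed measure that vanishes on sets of zero length, the right condition is that no rectifiable curve be charged. For generators $\dv(a\nabla)$ on $\R^d$ with $|a|\in L^p_{\rm loc}$ and $|a^{-1}|\in L^q_{\rm loc}$ we obtain the exact range: the formula holds for all such $a$ if and only if $1/p+1/q\le 2/(d-1)$ and $(d,p,q)\ne(3,1,\infty)$.
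\end{abstract}

\section*{Introduction}

\subsection*{About the representation of value functions}
The value function of a perpetual optimal stopping problem is excessive, so one expects it to be an integral of the Green kernel. When the representing measure can be read off from the reward, the search for the stopping region becomes an integral equation. There is an obvious candidate for this measure, and this paper determines when the candidate is correct.

\subsubsection*{Historical comments}
Representing measures were brought into optimal stopping by \citet{Sal} and \citet{MS}. \citet{Cr} proposed the measure with density $(\alpha-L)g$ on the stopping region and density zero elsewhere, where $g$ is the reward and $L$ the generator. He proved a verification theorem for this candidate, valid for any standard Markov process with continuous paths (Theorem 4.1). He also proved that the candidate is always correct for one-dimensional diffusions whose speed measure has no atoms, provided $(\alpha-L)g$ is negative on finitely many intervals (Theorem 3.8; see also \citealp{CM}).

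Section 4.4 of \citet{Cr} outlines a converse on general state spaces. The process is assumed there to have a local generator, a Riesz representation, and a Green function with respect to a measure without atoms. The outline rests on the conjecture that the representing measure is absolutely continuous. That much is true: it is a form of the classical results of Lewy--Stampacchia and Mokobodzki, and \citet{JN} prove it for right processes. It does not identify the density on the free boundary.

The density is known when the value function has locally integrable second derivatives \citep{KS}. It is also known for uniformly elliptic operators in divergence form with a source bounded away from zero and infinity \citep{BH}. For general diffusions, \citet{CCMS} take the representation as a hypothesis in their uniqueness theorem, and observe that the smooth fit leading to it has to be checked problem by problem. The recent characterization of \citet{EK} works with hitting distributions and does not use the representing measure.

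\subsection*{The problem}
Let $X$ be a Markov process with continuous paths in a space $\st$, let $\alpha>0$, and let $\Ga$ be the $\alpha$-Green kernel. We consider rewards that satisfy the inversion formula
\begin{equation}\label{eq:inv}
g(x)=\int_\st f(y)\,\Ga(x,dy),
\end{equation}
with an integral that converges absolutely for every $x$. Here $f$ plays the role of $(\alpha-L)g$. With no payment on $\{\tau=\infty\}$, the value function and the stopping and continuation regions are
\[
\Va(x)=\sup_\tau\E_x\big(e^{-\alpha\tau}g(X_\tau)\big),\qquad \SR=\{\Va=g\},\qquad \CR=\st\setminus\SR .
\]
Crocce's verification theorem concerns a set $S$ on which $f\ge0$, and the function $W=\int_Sf(y)\Ga(\cdot,dy)$. It states that $W=\Va$ if $W=g$ on $\partial S$ and $W\ge g$ outside $S$. It does not state that such a set exists. Its \emph{converse} is the assertion that, for every reward \eqref{eq:inv}, $f$ is non-negative on $\SR$ up to a null set and
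\begin{equation}\label{eq:rep}
\Va(x)=\int_\SR f(y)\,\Ga(x,dy).
\end{equation}

\subsection*{The approach}
\begin{itemize}
\item The function $\Va-g$ is non-negative and vanishes on $\SR$. Formula \eqref{eq:rep} can fail only if its generator is positive on a non-null part of $\SR$. In that case the process leaves this part at a positive rate per unit time.
\item Conversely, any compact set $F$ can be probed by the reward with $f=M\ind F-1$. For large $M$ the stopping region fills almost all of $F$. If the representation holds, no excursion away from $F$ can start there.
\item For a symmetric process, time reversal turns the starting points of excursions into hitting points. The question then becomes one about harmonic measure.
\end{itemize}

\subsection*{Our contributions}
\subsubsection*{On general continuous Markov processes}
Theorem \ref{teo:main} gives a necessary and sufficient condition for the converse, in terms of the paths alone. When it holds, \eqref{eq:rep} is valid for all rewards \eqref{eq:inv}, and each component of $\CR$ satisfies its own integral equation, as on the line. When it fails, there is a continuous $f$ with compact support for which \emph{no} set passes the verification theorem. It can fail under the hypotheses proposed by Crocce. It holds for uniformly elliptic It\^o diffusions with measurable coefficients and for diffusions with sub-Gaussian heat kernel bounds.

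\subsubsection*{On symmetric diffusions}
Here the condition says that the speed measure is singular to all harmonic measures. In the plane, rectifiable curves take over the role that atoms have on the line (Proposition \ref{prop:plane}). Theorem \ref{teo:pq} gives the exact integrability range, endpoints included, for generators in divergence form. Its counterexamples are symmetric with respect to Lebesgue measure, so the speed measure alone does not decide the question.

We do not treat processes with jumps, and we do not extend the finite algorithm that accompanies the one-dimensional theorem. Section \ref{sec:prel} contains the preliminary results, Section \ref{sec:main} the general theorem and its examples, and Section \ref{sec:pq} the divergence form case.

\section{Preliminary results}\label{sec:prel}

\subsection{Framework}
Throughout, $X$ is a standard Markov process \citep{BG} on a locally compact separable metric space $\st$. It has lifetime $\zeta\le\infty$ and its paths are continuous on $[0,\zeta)$. Functions and sets are universally measurable, and functions vanish at the cemetery. We write $h_F=\inf\{t\ge0\colon X_t\in F\}$ and
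\[
P_t\phi(x)=e^{-\alpha t}\E_x\phi(X_t),\qquad \Ra\phi=\int_0^\infty P_t\phi\,dt,\qquad
\Ra^F\phi(x)=\E_x\int_0^{h_F}e^{-\alpha s}\phi(X_s)\,ds .
\]
Note that $P_t$ includes the discount. If $\Ra|\phi|(x)<\infty$, Dynkin's formula reads
\begin{equation}\label{eq:dynkin}
\Ra\phi(x)=\E_x\Big(\int_0^\tau e^{-\alpha s}\phi(X_s)\,ds+e^{-\alpha\tau}\Ra\phi(X_\tau)\Big).
\end{equation}
The function $\Va$ is the least $\alpha$-excessive majorant of $g=\Ra f$ \citep[Chapter 3, Theorem 1]{Sh}. Hence $0\le\Va\le\Ra f^+$, and both $g$ and $\Va$ are a.s.\ right-continuous along the paths. By \eqref{eq:dynkin},
\begin{equation}\label{eq:u}
(\Va-g)(x)=\sup_\tau\E_x\Big(-\int_0^\tau e^{-\alpha s}f(X_s)\,ds\Big).
\end{equation}

``Null'' and ``a.e.''\ refer to a fixed non-zero $\sigma$-finite measure $m$ such that
\begin{equation}\label{eq:H}
m(N)=0\iff \Ra\ind N=0\quad m\text{-a.e.}
\end{equation}
This is no restriction on $X$, because $m=\Ga(x_0,\cdot)$ satisfies \eqref{eq:H} for any $x_0$. So does the symmetrizing measure of a symmetric process. Suppose that $X$ \emph{has a Green function}, that is, $\Ga(x,\cdot)\ll m$ for all $x$. Then finely continuous functions that agree a.e.\ agree everywhere, and our a.e.\ formulas for $\Va$ hold at every point.

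Let $\xi$ be a probability measure equivalent to $m$, and put $\pi=\xi\Ra$. Then $\pi$ is equivalent to $m$, it has mass at most $1/\alpha$, and $\pi P_t\le\pi$. The operator $\Ra$ is a contraction from $L^1(\pi)$ to $L^1(\xi)$. Whenever we deal with finitely many $\phi$ such that $\Ra|\phi|<\infty$ a.e., we choose $\xi$ so that they belong to $L^1(\pi)$. Two functions that agree a.e.\ and are right-continuous along the paths agree along the whole path $\P_\pi$-a.s., since they do so at rational times.

\begin{lem}\label{lem:diff}
Let $\phi\in L^1(\pi)$ and $w=\Ra\phi$. As $t\downarrow0$,
\begin{equation}\label{eq:leb}
\E_\pi\Big(\frac1t\int_0^t\big|e^{-\alpha s}\phi(X_s)-\phi(X_0)\big|\,ds\Big)\to0,
\end{equation}
and $(w-P_tw)/t\to\phi$ in $L^1(\pi)$. In particular $w$ determines $\phi$, and if $w\ge0$ a.e.\ then $\phi\le0$ a.e.\ on $\{w=0\}$.
\end{lem}
\begin{proof}
The expression in \eqref{eq:leb} is a seminorm in $\phi$, bounded by $2\|\phi\|_{L^1(\pi)}$. It tends to zero on the dense subspace $C_c(\st)$, and therefore on $L^1(\pi)$. The second limit follows from $w-P_tw=\int_0^tP_s\phi\,ds$. If $w\ge0$ a.e., then $w-P_tw\le0$ a.e.\ on $\{w=0\}$.
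\end{proof}

\subsection{The representing density}
The first half of the next lemma is the absolute continuity result recalled in the introduction. The second half is an $L^1$ contraction of the type found by \citet{BS}. We prove both, since we need them under \eqref{eq:inv} alone.

\begin{lem}\label{lem:mu}
For every reward \eqref{eq:inv} there is an a.e.\ unique function $\mu_f$ with $0\le\mu_f\le f^+\ind\SR$ and $\Va=\Ra\mu_f$ a.e. Moreover $\|\mu_f-\mu_{f'}\|_{L^1(\pi)}\le\|f-f'\|_{L^1(\pi)}$.
\end{lem}
\begin{proof}
For a stopping time $\tau$ and $t>0$,
\begin{align*}
\E_x\big(e^{-\alpha\tau}g(X_\tau)\big)&=\E_x\int_\tau^{\tau\vee t}e^{-\alpha s}f(X_s)\,ds+\E_x\big(e^{-\alpha(\tau\vee t)}g(X_{\tau\vee t})\big)\\
&\le\int_0^tP_sf^+(x)\,ds+P_t\Va(x).
\end{align*}
So $k_t=(\Va-P_t\Va)/t$ lies between $0$ and $t^{-1}\int_0^tP_sf^+ds$, and the latter converges to $f^+$ in $L^1(\pi)$. By uniform integrability, $k_t$ converges weakly along a sequence $t\downarrow0$ to some $\mu$ with $0\le\mu\le f^+$. Since $P_s\Va\le P_s\Ra f^+\to0$ as $s\to\infty$, we have $\Ra k_t=t^{-1}\int_0^tP_s\Va\,ds$, which increases to $\Va$. Hence $\Va=\Ra\mu$ a.e. Uniqueness follows from Lemma \ref{lem:diff}.

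We now show that $\mu=0$ a.e.\ on $\CR$. Put $u=\Va-g$ and
\[
Y_t=\int_0^te^{-\alpha s}\mu(X_s)\,ds+e^{-\alpha t}u(X_t),
\]
omitting the last term for $t=\infty$. For a.e.\ $x$, formula \eqref{eq:dynkin} gives $\Va(x)-\E_x(e^{-\alpha\tau}g(X_\tau))=\E_xY_\tau$ for all $\tau$. Therefore $\inf_tY_t=0$ $\P_x$-a.s. If $x\in\CR$, then $Y_t\ge u(x)/2$ on a random interval $[0,\sigma]$ with $\sigma>0$. The infimum can then vanish only if $\int_0^\sigma\mu(X_s)\,ds=0$. By \eqref{eq:leb}, $\mu=0$ a.e.\ on $\CR$.

Finally let $f\le f'$. By \eqref{eq:u} we have $u\ge u'\ge0$. So $u-u'=\Ra(\mu_f-f-\mu_{f'}+f')$ is non-negative and vanishes on $\SR$. Lemma \ref{lem:diff} gives $\mu_f\le\mu_{f'}$ a.e.\ on $\SR$, and the same inequality is trivial on $\CR$. Thus
\[
\|\mu_{f'}-\mu_f\|_{L^1(\pi)}=\int(\Va'-\Va)\,d\xi\le\int(g'-g)\,d\xi=\|f'-f\|_{L^1(\pi)} .
\]
In general, compare both $f$ and $f'$ with $f\vee f'$.
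\end{proof}

\subsection{Where excursions start}
Let $F$ be compact. An \emph{excursion away from $F$} is a component $(\gamma,\delta)$ of $\{t\in(0,\zeta)\colon X_t\notin F\}$ with $\gamma>0$. It \emph{starts} at the point $X_\gamma\in F$. Put $\gamma_s=\sup\{t\le s\colon X_t\in F\}$, with $\sup\emptyset=0$, and define a finite measure on $F$ by
\[
\kappa_F(B)=\E_\xi\int_0^\zeta e^{-\alpha s}\ind{\{0<\gamma_s<s,\ X_{\gamma_s}\in B\}}\,ds .
\]
Then $\kappa_F(B)=0$ if and only if, $\P_m$-a.s., no excursion away from $F$ starts in $B$.

\begin{lem}\label{lem:exit}
Let $K\subset F$ be compact sets, let $\psi\ge0$, and let $\varphi\ge0$ be bounded and continuous. Then
\begin{gather}
\frac1t\int_FP_t\Ra^F\psi\,d\pi\le\int_{\st\setminus F}\psi\,d\pi\qquad(t>0),\label{eq:e1}\\
\limsup_{t\downarrow0}\frac1t\int_F\varphi\,P_t\Ra^F1\,d\pi\le\int\varphi\,d\kappa_F,\label{eq:e2}\\
\kappa_F(K)\le\liminf_{t\downarrow0}\frac1t\,\E_\pi\big(e^{-\alpha t}\Ra^F1(X_t);\,h_K\le t\big).\label{eq:e3}
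\end{gather}
\end{lem}
\begin{proof}
Let $A(r,s)$ be the event that $r+t\le s<\zeta$ and $X$ avoids $F$ during $[r+t,s]$. By the Markov property,
\[
\int_F\varphi\,P_t\Ra^F\psi\,d\pi=\E_\xi\iint e^{-\alpha s}(\varphi\ind F)(X_r)\,\psi(X_s)\,\ind{A(r,s)}\,dr\,ds .
\]
If $X_r\in F$ and $A(r,s)$ occurs, then $r\le\gamma_s<r+t\le s$. So the right-hand side is at most
\[
\E_\xi\int_0^\zeta e^{-\alpha s}\psi(X_s)\ind{\{0<\gamma_s<s\}}\Big(\int_{(\gamma_s-t)^+}^{\gamma_s}\varphi(X_r)\,dr\Big)ds .
\]
Taking $\varphi=1$ gives \eqref{eq:e1}. Taking $\psi=1$ gives \eqref{eq:e2}, by dominated convergence.

In the same way, the expectation in \eqref{eq:e3} equals
\[
\E_\xi\iint e^{-\alpha s}\ind{\{X\text{ visits }K\text{ during }[r,r+t]\}}\ind{A(r,s)}\,dr\,ds .
\]
If $s<\zeta$, $t<\gamma_s<s-t$ and $X_{\gamma_s}\in K$, both indicators equal one for all $r\in(\gamma_s-t,\gamma_s)$. Divide by $t$ and use monotone convergence.
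\end{proof}

\section{The converse for continuous Markov processes}\label{sec:main}

\subsection{Main results}

\begin{teo}\label{teo:main}
For a standard Markov process with continuous paths, the following statements are equivalent.
\begin{enumerate}[\rm(a)]
\item For every reward \eqref{eq:inv}, $f\ge0$ a.e.\ on $\SR$ and \eqref{eq:rep} holds a.e.
\item For every $f\in C_c(\st)$ there is some set $S$ such that $\Va=\Ra(f\ind S)$ a.e.
\item For every compact $F$ there is a null set in which, $\P_m$-a.s., all the excursions away from $F$ start. That is, $\kappa_F\perp m$.
\item For every compact $F$ and every $0\le\psi\in C_c(\st\setminus F)$, we have $t^{-1}P_t\Ra^F\psi\to0$ in $\pi$-measure on $F$ as $t\downarrow0$.
\item If $\Ra|\phi|<\infty$ a.e., then $\phi=0$ a.e.\ on $\{\Ra\phi=0\}$.
\end{enumerate}
\end{teo}

\begin{remark}
We say that \emph{the converse holds} for $X$ when these statements are true. Statement (e) is the form of locality that the argument outlined by \citet[Section 4.4]{Cr} needs: the generator must be local on measurable sets, and not only on open sets. Statement (c) involves only paths and null sets, so the answer does not depend on $\alpha$.
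\end{remark}

\begin{proof}[Proof of Theorem \ref{teo:main}]
Clearly (a) implies (b).

\emph{(b) implies (c).} For $f\in C_c(\st)$, statement (b) and Lemma \ref{lem:diff} give $\mu_f=f\ind S$. Hence
\begin{equation}\label{eq:bang}
\mu_f\,(f-\mu_f)=0\quad\text{a.e.}
\end{equation}
By the contraction in Lemma \ref{lem:mu}, \eqref{eq:bang} extends to all bounded $f$.

Fix a compact $F$ and $M>1$, and take $f=M\ind F-1$. (This is a partial balayage onto $F$; compare \citealp{GS}.) Put $u=\Va-g$, $\phi=\mu_f-f$ and $Z=\{\mu_f>0\}\subset F\cap\SR$. Then $u=\Ra\phi$ a.e., $\phi=-f$ outside $Z$, and $\phi=0$ a.e.\ on $Z$ by \eqref{eq:bang}. Therefore
\begin{equation}\label{eq:small}
0\le\int u\,d\xi=\int\phi\,d\pi\le\frac1\alpha-M\,\pi(F\setminus Z).
\end{equation}

We claim that $\kappa_F(Z)=0$. Let $K\subset Z$ be compact. The choice $\tau=h_F$ in \eqref{eq:u} shows that $u\ge\Ra^F1$. Under $\P_\pi$ the process $e^{-\alpha t}u(X_t)+\int_0^te^{-\alpha s}\phi(X_s)\,ds$ is a martingale, and $u=0$ on $K$. Optional sampling at $h_K\wedge t$ gives
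\[
\frac1t\,\E_\pi\big(e^{-\alpha t}u(X_t);\,h_K\le t\big)\le\E_\pi\Big(\frac1t\int_0^te^{-\alpha s}|\phi(X_s)|\,ds;\ h_K\le t\Big).
\]
As $t\downarrow0$, the events $\{h_K\le t\}$ decrease to $\{X_0\in K\}$. So by \eqref{eq:leb} the right-hand side tends to $\int_K|\phi|\,d\pi=0$. Now \eqref{eq:e3} gives $\kappa_F(K)=0$, and the claim follows by inner regularity.

Thus $\kappa_F$ is carried by $F\setminus Z$, whose $\pi$-measure is at most $1/(\alpha M)$ by \eqref{eq:small}. Since $M$ is arbitrary, $\kappa_F\perp\pi$.

\emph{(c) implies (d).} Given $\varepsilon>0$, choose a continuous $\varphi$ with values in $[0,1]$ such that $\int\varphi\,d\kappa_F<\varepsilon$ and $\int(1-\varphi)\,d\pi<\varepsilon$. By \eqref{eq:e2},
\[
\limsup_{t\downarrow0}\int_F\min\big\{1,\ t^{-1}P_t\Ra^F1\big\}\,d\pi\le2\varepsilon .
\]
This proves the convergence for $\psi=1$, and hence for every bounded $\psi\ge0$.

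\emph{(d) implies (e).} Let $w=\Ra\phi$, and let $F$ be a compact subset of $\{\Ra|\phi|<\infty,\ w=0\}$. By \eqref{eq:dynkin}, $w=\Ra^F\phi$ wherever $\Ra|\phi|$ is finite. So for $0\le\psi\in C_c(\st\setminus F)$ we have, on $F$,
\[
\Big(\frac{|w-P_tw|}t-\frac{P_t\Ra^F\psi}t\Big)^+\le\frac1tP_t\Ra^F(|\phi|-\psi)^+ .
\]
By Lemma \ref{lem:diff} and (d), the left-hand side tends to $|\phi|$ in measure on $F$. Fatou's lemma and \eqref{eq:e1} give
\[
\int_F|\phi|\,d\pi\le\int_{\st\setminus F}(|\phi|-\psi)^+\,d\pi .
\]
The last integral can be made arbitrarily small by the choice of $\psi$. Hence $\phi=0$ a.e.\ on $F$, and (e) follows by inner regularity.

\emph{(e) implies (a).} The function $\Ra(\mu_f-f)$ equals $\Va-g$ a.e., so it vanishes a.e.\ on $\SR$. By (e), $\mu_f=f$ a.e.\ on $\SR$. Since $\mu_f\ge0$ and $\mu_f=0$ on $\CR$, we obtain (a).
\end{proof}

On the line, each interval of the continuation region satisfies its own pair of equations. This part of Crocce's Theorem 3.8 also extends.

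\begin{cor}\label{cor:comp}
Suppose that the converse holds for $X$, and consider a reward \eqref{eq:inv}. For each connected component $D$ of $\CR$,
\[
\int_Df(y)\,\Ga(x,dy)=-(\Va-g)(x)\,\ind D(x)\qquad\text{for a.e.\ }x .
\]
\end{cor}
\begin{proof}
Let $u=\Va-g$, so that $u=-\Ra(f\ind\CR)$ a.e. Let $B$ be either $D$ or $\CR\setminus D$, and put $v=u\ind B\ge0$. Before $h_\SR\wedge\zeta$ the path stays in one component of $\CR$, and $u(X_{h_\SR})=0$. So \eqref{eq:dynkin} at the time $t\wedge h_\SR$ gives
\[
\frac{v-P_tv}t\le k_t\quad\text{a.e.},\qquad\text{where}\quad k_t(x)=-\frac1t\,\E_x\int_0^{t\wedge h_\SR}e^{-\alpha s}(f\ind B)(X_s)\,ds .
\]
Apply $\int_0^nP_s\,ds$ and let $n\to\infty$. Since $P_sv\le P_s\Ra|f|\to0$, we get $t^{-1}\int_0^tP_sv\,ds\le\Ra k_t$ a.e.

Now let $t\downarrow0$. Starting from $\CR$ we have $h_\SR>0$ a.s. Hence $k_t\to-f\ind B$ in $L^1(\pi)$ by \eqref{eq:leb}, and $\liminf_{s\downarrow0}P_sv\ge v$ by Fatou's lemma. It follows that $u\ind B\le-\Ra(f\ind B)$ a.e. The inequalities for the two choices of $B$ add up to an equality, so both are equalities.
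\end{proof}

For compact $F$, the \emph{harmonic measure} of $F$ is
\[
\omega_F(B)=\int_{\st\setminus F}\P_x(h_F<\infty,\ X_{h_F}\in B)\,\xi(dx).
\]

\begin{cor}\label{cor:sym}
If $X$ is $m$-symmetric, the converse holds if and only if $\omega_F\perp m$ for every compact $F$.
\end{cor}
\begin{proof}
By symmetry, $(X_t)_{t\le s}$ and $(X_{s-t})_{t\le s}$ have the same law under $\P_m$ on $\{s<\zeta\}$. Hence
\[
\P_m\big(0<\gamma_s<s<\zeta,\ X_{\gamma_s}\in B\big)=\P_m\big(0<h_F<s<\zeta,\ X_{h_F}\in B\big).
\]
Integrating in $s$, we see that $\kappa_F$ and $\omega_F$ have the same null sets. Apply (c).
\end{proof}

\subsection{Examples: atoms and curves}

\begin{example}[One-dimensional diffusions]
Let $X$ be a regular diffusion on an interval, with speed measure $m$. Excursions away from $F$ start at the endpoints of the complementary intervals, and these form a countable set. So (c) holds if $m$ has no atoms. If $z$ is an atom, (c) fails for $F=\{z\}$.

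Thus the converse holds exactly when $m$ has no atoms, with no assumption on the set $\{f<0\}$. For $x$ to the left or to the right of a component $D$, the Green function $\Ga(x,\cdot)$ is a multiple on $D$ of the fundamental solution $\varphi_\alpha$ or $\psi_\alpha$, respectively. Corollary \ref{cor:comp} then reduces to Crocce's equations $\int_D\varphi_\alpha f\,dm=0$ and $\int_D\psi_\alpha f\,dm=0$.
\end{example}

\begin{example}[Absence of atoms is not sufficient]
Let $X^1$ be the sticky Brownian motion with speed measure $2dx+2\delta_0$, and let $X^2$ be an independent Brownian motion. The pair is a symmetric Feller diffusion. It has a transition density with respect to $m=(2dx_1+2\delta_0)\otimes dx_2$, and $m$ has no atoms.

Take a function $w(x_1)$ with compact support, smooth away from $0$, and equal to $|x_1|+x_1^2$ near $0$. It satisfies the condition $w''(0\pm)=w'(0+)-w'(0-)$ that defines the domain of the generator of $X^1$. So $w=\Ra\phi$ with $\phi=\alpha w-w''/2$. On the non-null line $\{x_1=0\}$ we have $w=0$ and $\phi=-1$. Hence (e) fails, and so does (b).
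\end{example}

Now let $m$ be a Radon measure on $\R^d$ that charges no polar set and has full quasi-support. \emph{Brownian motion with speed measure $m$} is the corresponding time change of Brownian motion \citep[Section 6.2]{FOT}. It is an $m$-symmetric diffusion, and its hitting distributions are the classical harmonic measures.

\begin{prop}\label{prop:plane}
Let $d=2$, and suppose that $m$ vanishes on all sets of zero length $\mathcal H^1$. The converse holds for Brownian motion with speed measure $m$ if and only if $m(\Gamma)=0$ for every rectifiable curve $\Gamma$.
\end{prop}
\begin{proof}
We use three theorems on the harmonic measure $\omega$ of a planar domain with non-polar boundary.
\begin{enumerate}[(i)]
\item If the domain is bounded by a rectifiable Jordan curve, $\omega$ is equivalent to length on the curve (F.\ and M.\ Riesz; see \citealp[Chapter VI]{GM}).
\item In all cases, $\omega$ is carried by a set of $\sigma$-finite length \citep{W93}.
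\item If $B$ is a subset of the boundary with $\mathcal H^1(B)<\infty$ and $\omega|_B\ll\mathcal H^1$, then $\omega|_B$ is carried by countably many Lipschitz graphs \citep[Theorem 1.1]{Az}.
\end{enumerate}
Suppose that $m$ charges a rectifiable curve. Up to zero length, the curve is covered by countably many bounded Lipschitz graphs. So $m$ charges one of them, which we complete to a rectifiable Jordan curve $F$. By (i), $0\ne m|_F\ll\omega_F$, and the converse fails by Corollary \ref{cor:sym}.

Suppose now that the converse fails. For some compact $F$, the harmonic measure $\omega$ of some component of $\R^2\setminus F$ is not singular to $m$. Choose $B$ with $\omega(B)>0$ and $\omega|_B\ll m$. By (ii) we may assume that $\mathcal H^1(B)<\infty$. By (iii), $\omega|_B$ charges a Lipschitz graph, and then so does $m$.
\end{proof}

\begin{remark}
In $\R^d$, every harmonic measure is carried by a set of dimension at most $d-b_d$, for a constant $b_d>0$ \citep{Bo}. So the converse holds whenever $m$ vanishes on such sets. Hypersurfaces are no longer the only obstruction. \citet{W95} constructs a bounded domain in $\R^3$ whose harmonic measure $\omega$ vanishes on all sets of dimension at most $2$, and the converse fails for $m=dx+\omega$.
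\end{remark}

\subsection{Examples: measurable coefficients and fractals}
The next criterion does not require symmetry. Its proof is a density point argument of the kind used to show that classical harmonic measure is singular to volume \citep{Ok,Bo}.

\begin{prop}\label{prop:kry}
Let $m$ be a doubling measure on $\st$. Suppose there are constants $\beta,C>0$ and a non-decreasing function $\vartheta$ with $\vartheta(0+)=0$ such that the following holds. For every ball $B=B(y,r)$ with $r\le1$ and exit time $\tau$, every $t>0$ and every $A\subset B$,
\[
\P_y(\tau\le t)\le C\Big(\frac t{r^\beta}\Big)^2,\qquad
\E_y\int_0^{\tau\wedge r^\beta}\ind A(X_s)\,ds\le r^\beta\,\vartheta\Big(\frac{m(A)}{m(B)}\Big).
\]
Then $X$ has a Green function and the converse holds.
\end{prop}
\begin{proof}
The second bound and the Markov property at rational times show that $X$ spends no time in a null set. The two bounds together show that $\Ra\ind N>0$ at every density point of a set $N$. So $X$ has a Green function and \eqref{eq:H} holds.

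We verify (d). Let $w=\Ra^F\psi$, let $x$ be a density point of $F$, and let $M(r)$ be the supremum of $w$ on the closed ball of radius $r$ about $x$. Take $y$ in this ball and $B=B(y,r)$, with $r$ so small that $\psi=0$ on $B$. Then $w(y)\le M(2r)\,\P_y(\tau<h_F)$. For $0<\eta<1$,
\[
\P_y(\tau<h_F)\le C\eta^2+\frac1\eta\,\vartheta\Big(\frac{m(B\setminus F)}{m(B)}\Big).
\]
By doubling, the argument of $\vartheta$ tends to zero with $r$, uniformly in $y$. So for each $\varepsilon>0$ we have $M(r)\le\varepsilon M(2r)$ for all small $r$. Hence $M(r)=O(r^n)$ for every $n$. Taking $r=t^{1/(4\beta)}$, we get
\[
P_tw(x)\le M(r)+C\|w\|_\infty\, t^{3/2}=o(t).
\]
Almost every point of $F$ is a density point, so (d) holds.
\end{proof}

\begin{example}
Let $X$ be a strong Markov It\^o diffusion on $\R^d$ with bounded measurable coefficients and uniformly elliptic diffusion matrix. The first bound holds with $\beta=2$, by a fourth moment estimate. The second holds with $\vartheta(\delta)=C\delta^{1/d}$, by Krylov's estimate $\E_y\int_0^\tau|\phi(X_s)|\,ds\le Cr\|\phi\|_{L^d(B)}$ \citep[Chapter 2]{Kr}.

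The proposition also applies to a diffusion on a doubling space whose transition density and exit times satisfy the sub-Gaussian bounds
\[
p_t(y,z)\le \frac{C}{m(B(y,t^{1/\beta}))},\qquad \P_y(\tau\le t)\le C\exp\big(-c\,(r^\beta/t)^{1/(\beta-1)}\big).
\]
To check the second hypothesis, split the time integral at $\eta r^\beta$ and optimize over $\eta$. Brownian motion on a Sierpi\'nski carpet is an example \citep{BB}.
\end{example}

\section{The converse for diffusions in divergence form}\label{sec:pq}

\subsection{Main result}
Let $d\ge2$, and let $a$ be a measurable field of symmetric positive definite matrices on $\R^d$, with extreme eigenvalues $\lambda\le\Lambda$. For $p,q\in[1,\infty]$ we write $a\in\mathcal A(p,q)$ if $\Lambda\in L^p_{\rm loc}$ and $1/\lambda\in L^q_{\rm loc}$. Consider
\[
\Q(u,v)=\int\nabla u\cdot a\nabla v\,dx,\qquad \Q_\alpha(u,v)=\Q(u,v)+\alpha\int uv\,dx .
\]
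For compact $K$ we have $\big(\int_K|\nabla u|\big)^2\le\Q(u,u)\int_K1/\lambda$. So $\Q$ is closable on $C_c^\infty$ in $L^2(dx)$. The domain $\D$ of the closure lies in $W^{1,1}_{\rm loc}$, and $\Q$ is given on $\D$ by the same formula. By mollification, $\D$ contains all Lipschitz functions with compact support. The closure is a regular, strongly local Dirichlet form. We denote its diffusion by $X^a$ \citep{FOT}, and take $m$ to be Lebesgue measure.

\begin{teo}\label{teo:pq}
The converse holds for $X^a$ for every $a\in\mathcal A(p,q)$ if and only if
\begin{equation}\label{eq:pq}
\frac1p+\frac1q\le\frac2{d-1}\qquad\text{and}\qquad(d,p,q)\ne(3,1,\infty).
\end{equation}
\end{teo}

\begin{remark}
In the plane \eqref{eq:pq} is always true, so local integrability of $a$ and $a^{-1}$ is enough. By Corollary \ref{cor:sym}, the theorem remains valid if $X^a$ is time changed to any Radon speed measure equivalent to $dx$.
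\end{remark}

\begin{remark}
The exponent $2/(d-1)$, and the use of the Sobolev inequality on spheres to reach it, come from \citet{BeS}. They prove local boundedness and a Harnack inequality for solutions when the inequality in \eqref{eq:pq} is strict; see \citet{FSS} for unbounded solutions. We combine their idea with Carleman's differential inequality. Our counterexample iterates, over all scales, the non-local effect of thin conducting fibres known in homogenization \citep{CS}.
\end{remark}

The theorem follows from the next two lemmas.

\subsection{Singularity of harmonic measure}

\begin{lem}\label{lem:suff}
If \eqref{eq:pq} holds and $a\in\mathcal A(p,q)$, then $\omega_F\perp dx$ for every compact $F$.
\end{lem}
\begin{proof}
If $p=q=\infty$ we replace both by $d$. So we may assume that $1/p+1/q>0$. Fix $0\le\psi\in C_c(\R^d\setminus F)$, and put
\[
w=\Ra^F\psi,\qquad\omega(B)=\int\psi(x)\,\E_x\big(e^{-\alpha h_F};\,X_{h_F}\in B\big)\,dx .
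\]
Countably many sets $\{\psi>0\}$ cover $\R^d\setminus F$, so it suffices to prove that $\omega\perp dx$.

The function $w$ is bounded and belongs to the space $\D_0$ of elements of $\D$ that vanish quasi-everywhere on $F$. We have $\Q_\alpha(w,v)=\int\psi v\,dx$ for $v\in\D_0$. The $\Q_\alpha$-orthogonal projection of a continuous $\varphi\in\D$ onto $\D_0$ is $\varphi-\E_\cdot(e^{-\alpha h_F}\varphi(X_{h_F}))$ \citep[Sections 4.3 and 4.4]{FOT}. Let $\varphi\ge0$ be Lipschitz, with compact support and $\varphi\psi=0$. Then $\Q_\alpha(w,w\varphi)=0$ and $\Q_\alpha(w,\varphi)=-\int\varphi\,d\omega$. As $w\ge0$, this gives
\begin{equation}\label{eq:weak}
\Q(w,w\varphi)\le0,\qquad\int\varphi\,d\omega\le-\Q(w,\varphi).
\end{equation}

Let $k=(1+\Lambda^p+\lambda^{-q})\ind{\R^d\setminus F}$, where a term with infinite exponent is omitted. By Lebesgue's differentiation theorem, a.e.\ $x\in F$ satisfies $\int_{B_r}k=o(r^d)$, where $B_r=B(x,r)$. Fix such a point, and put
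\[
H(t)=\int_{B_t}\nabla w\cdot a\nabla w\,dx .
\]
In the first inequality of \eqref{eq:weak}, let $\varphi$ be radial and let it decrease to $\ind{B_t}$. By the Cauchy--Schwarz inequality, for a.e.\ small $t$,
\begin{equation}\label{eq:carl}
H(t)\le\Big(\int_{\partial B_t}\Lambda w^2\Big)^{1/2}H'(t)^{1/2}.
\end{equation}

Fix $\varepsilon\in(0,1/2)$, and call $t$ \emph{good} if the mean of $k$ on $\partial B_t$ is at most $\varepsilon$. For all small $r$, the good radii in $(r,2r)$ have measure at least $r/2$. Define $s\in[1,2]$ by $2/s=1+1/q$, and let $p'$ be the exponent conjugate to $p$. The inequality in \eqref{eq:pq} says that
\[
\frac1s-\frac1{d-1}\le\frac1{2p'} .
\]
Under this condition $W^{1,s}$ embeds in $L^{2p'}$ on a sphere of dimension $d-1$, unless $s=d-1>1$ and $p'=\infty$. That exception is precisely $(d,p,q)=(3,1,\infty)$.

For a.e.\ good $t$, the function $w$ belongs to $W^{1,s}(\partial B_t)$ and vanishes on at least half of the sphere. So $\|w\|_{2p'}\le Ct\|\nabla w\|_s$, where the norms refer to normalized surface measure. Both $w$ and $\nabla w$ vanish a.e.\ on $F$. Two applications of H\"older's inequality therefore give
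\[
\|\Lambda w^2\|_1\le C\varepsilon^{1/p}\|w\|_{2p'}^2\le C\varepsilon^{1/p}t^2\|\nabla w\|_s^2\le C\varepsilon^{1/p+1/q}\,t^2\,\big\|\lambda|\nabla w|^2\big\|_1 ,
\]
with $C$ independent of $t$ and $\varepsilon$. By \eqref{eq:carl}, $H(t)\le\eta\,tH'(t)$ for a.e.\ small good $t$, where $\eta=(C\varepsilon^{1/p+1/q})^{1/2}$. Integrating $H'$ over the good radii in $(r,2r)$, we find that $H(r)\le4\eta H(2r)$ for all small $r$.

Since $\eta$ can be made arbitrarily small, $H(r)=O(r^n)$ for every $n$. The second inequality of \eqref{eq:weak}, with a cut-off between $B_r$ and $B_{2r}$, now gives
\[
\omega(B_r)\le\frac1r\Big(\int_{B_{2r}}\Lambda\Big)^{1/2}H(2r)^{1/2}=o(r^d).
\]
So $\omega$ has Lebesgue density zero a.e.\ on $F$. As $\omega$ is carried by $F$, it is singular.
\end{proof}

\subsection{A counterexample outside the range}
We build a tree of thin, well insulated conductors whose tips form a Cantor set of positive volume. A unit current enters at the root and leaves uniformly through the tips.

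\begin{lem}\label{lem:nec}
If \eqref{eq:pq} fails, there are $a\in\mathcal A(p,q)$, a compact $F$ of positive volume and $\phi\in L^1(dx)$ such that, for the process $X^a$, $\Ra\phi=0$ and $\phi\ne0$ a.e.\ on $F$.
\end{lem}
\begin{proof}
Necessarily $d\ge3$. Write $\dg=(1,\dots,1)$. Constants $c,C$, and those implicit in $\asymp$, do not depend on the generation $k$.

\emph{Step 1: the tree.} Put $\varepsilon_k=2^{-k/d}/8$, $l_0=1$ and $l_{k+1}=(\frac12-2\varepsilon_k)l_k$. Then $l_k\asymp2^{-k}$. The cube of generation $0$ is $[0,1]^d$. A cube $Q=y_Q+[0,l_k]^d$ of generation $k$ has the $2^d$ children
\[
Q_z=y_Q+l_k\big(z+[\varepsilon_k,\tfrac12-\varepsilon_k]^d\big),\qquad z\in\{0,\tfrac12\}^d .
\]
Let $F$ be the resulting Cantor set. Its volume is $|F|=\lim(2^kl_k)^d>0$, and each cube of generation $k$ contains the fraction $2^{-kd}$ of it.

To $Q$ we attach oriented \emph{segments} of generation $k$, of two kinds.
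\begin{itemize}
\item For $z\ne0$, an \emph{edge} runs from $y_Q+l_kz^-$ to $y_Q+l_kz$. Here $z^-$ is $z$ with its last non-zero coordinate set to zero.
\item For every $z$, a \emph{link} runs from $y_Q+l_kz$ to $y_{Q_z}=y_Q+l_k(z+\varepsilon_k\dg)$.
\end{itemize}
The segments form a tree rooted at the origin. Each points in a positive coordinate direction or along $\dg$. Segments with a common endpoint meet at an angle of at least $\pi/4$.

A segment of generation $k$ is at distance at least $\varepsilon_{k+1}l_{k+1}$ from $F$, and from each segment of generation $\ge k$ with which it shares no endpoint. Indeed, distinct cubes of generation $k$ are at least $\varepsilon_kl_k$ apart, and so are non-adjacent segments of the same cube. The same bound separates an edge of $Q$ from all the children of $Q$, and the link to $Q_z$ from the other children. Finally, this link lies coordinatewise below $y_{Q_z}$. On the children of $Q_z$, and on the segments of $Q_z$ that do not start at $y_{Q_z}$, some coordinate exceeds that of $y_{Q_z}$ by at least $\varepsilon_{k+1}l_{k+1}$.

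Let $r_k=c_0\varepsilon_kl_k$, with $c_0=c_0(d)$ small. From now on $k$ denotes the generation of a segment $I$, and $N_I$ is the open $r_k$-neighbourhood of $I$. The union $N$ of these tubes does not meet $F$. Two tubes intersect only if their segments share an endpoint, and then only within three times the larger radius of that endpoint. In particular each tube meets a bounded number of others, whose generations differ from its own by at most one.

\emph{Step 2: the potential.} We use three parameters, to be fixed in Step 4: numbers $A_k>0$ with $\frac14\le A_{k+1}/A_k\le\frac12$, a non-decreasing sequence $M_k\ge1$, and $\theta\ge0$. Let $\Theta$ be smooth and non-decreasing, equal to $0$ on $(-\infty,\frac13]$ and to $1$ on $[\frac23,\infty)$. For a cube $Q$ of generation $k$ put
\[
v_Q(x)=A_k\Big(3-\frac{(x-y_Q)\cdot\dg}{d\,l_k}\Big).
\]
On the tube of an edge of $Q$ set $v=v_Q$. On the tube of the link $I=[y,y']$ from $Q$ to a child $Q'$ set
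\[
v=(1-\eta_I)v_Q+\eta_Iv_{Q'},\qquad \eta_I(x)=\Theta\Big(\frac{(x-y)\cdot\dg}{(y'-y)\cdot\dg}\Big).
\]
These definitions agree on the overlaps, so $v$ is smooth on $N$. On the tubes of $Q$ we have $2A_k\le v_Q\le4A_k$. On the tube of a link we also have $2A_{k+1}\le v_{Q'}\le4A_{k+1}\le v_Q$. Hence, on every $N_I$,
\begin{equation}\label{eq:v}
v\asymp A_k,\qquad \nabla v=-v^*\dg\ \text{ with }\ \frac{cA_k}{l_k}\le v^*\le\frac{CA_k}{r_k},\qquad|\nabla^2v|\le\frac{CA_k}{r_k^2}.
\end{equation}

With $t=\dist(x,I)$, define
\[
\chi_I(x)=\Theta\Big(\frac{\log(r_k/t)}{M_k}\Big),\qquad\rho_k=r_ke^{-M_k}.
\]
The function $\chi_I$ is $C^{1,1}$, has compact support in $N_I$, and equals $1$ near $\{t\le\rho_k\}$. It satisfies
\begin{equation}\label{eq:chi}
\int H_I\,dx\le\frac{C\,l_kr_k^{d-3}}{M_k},\qquad\text{where}\quad H_I=|\Delta\chi_I|+|\nabla\chi_I|^2+\frac{|\nabla\chi_I|}{r_k}+\frac{\chi_I}{r_k^2}.
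\end{equation}
To see this, note that $\chi_I\le C\log(r_k/t)/M_k$ on $N_I$. The derivatives of $\chi_I$ live on $\{\rho_k<t<r_k\}$, where
\[
|\nabla\chi_I|\le\frac C{M_kt},\qquad|\Delta\chi_I|\le\frac C{M_k^2t^2}+\frac{C|\Delta\log t|}{M_k}.
\]
We have $\Delta\log t=(d-3)/t^2$ on the cylindrical part of $N_I$, and $\Delta\log t=(d-2)/t^2$ on its two caps. Now \eqref{eq:chi} follows by integration in cylindrical and polar coordinates, because the integral $j=\int_{\rho_k}^{r_k}t^{d-4}dt$ satisfies both $j\le M_kr_k^{d-3}$ and $(d-3)j\le r_k^{d-3}$.

On $N$ define
\[
u=v\Big(1-\prod_I(1-\chi_I)\Big),\qquad b=v^\theta,
\]
and put $u=0$, $b=1$ outside $N$. We also need truncations $u_n=\varphi_nu$. Here $\varphi_n=1-\eta_I$ on the tubes of the links of generation $n$, $\varphi_n=0$ on the tubes of later generations, and $\varphi_n=1$ on all other tubes. Each $u_n$ is $C^{1,1}$ with compact support in $N$, and $\varphi_nv$ obeys the same upper bounds as $v$ on itself and its derivatives. By \eqref{eq:v} and the product rule, both $w=u$ and $w=u_n$ satisfy, a.e.\ on $N$,
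\begin{equation}\label{eq:dom}
|\dv(b\nabla w)|+b|\nabla w|^2\le C\sum_IA_k^{1+\theta}H_I .
\end{equation}
There are at most $C2^{kd}$ segments of generation $k$. So, by \eqref{eq:chi}, the right-hand side is integrable provided that
\begin{equation}\label{eq:leak}
\sum_k\frac{4^k\varepsilon_k^{d-3}A_k^{1+\theta}}{M_k}<\infty .
\end{equation}

\emph{Step 3: the current and the coefficient.} Each vertex of the tree is $y=y_Q+l_kz$ for a unique cube $Q$. We put $\rho(y)=\rho_k$, and let $\varpi_y$ be the uniform probability density on $B(y,\rho(y))$. For a segment $I=[y,y']$, let $n_I\le2^{-kd}$ be the fraction of $|F|$ contained in the cubes reached from the root through $I$. For $|\varsigma|<1$, let $\Gamma_\varsigma\colon[0,1]\to\R^d$ be the affine path from $y+\rho(y)\varsigma$ to $y'+\rho(y')\varsigma$. Define a vector field $J_I$ by
\[
\int J_I\cdot\Phi\,dx=\frac{n_I}{|B(0,1)|}\int_{|\varsigma|<1}\int_0^1\Phi(\Gamma_\varsigma(s))\cdot\Gamma_\varsigma'(s)\,ds\,d\varsigma
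\]
for continuous vector fields $\Phi$. Then
\begin{itemize}
\item $J_I$ vanishes where $\dist(x,I)>\rho_k$, and $\dv J_I=n_I(\varpi_y-\varpi_{y'})$;
\item $J_I\cdot\dg\ge|J_I|/2$, because every velocity $\Gamma_\varsigma'$ lies in this convex cone when $c_0$ is small;
\item $\int|J_I|\,dx\le C2^{-kd}l_k$;
\item if all $M_k$ equal $1$, then $|J_I|\le C2^{-kd}r_k^{1-d}$.
\end{itemize}
For the last point, $\Gamma_\varsigma(s)$ is uniformly distributed in a ball of radius comparable to $r_k$. This ball contains a given point only for a set of $s$ of measure at most $Cr_k/|y'-y|$.

The sum $J=\sum_IJ_I$ is integrable. The weights $n_I$ balance at each vertex other than the root. So the sum over the generations below $n$ has divergence $\varpi_0-2^{-nd}\sum_Q\varpi_{y_Q}$, where $Q$ runs over generation $n$. Letting $n\to\infty$, we obtain
\begin{equation}\label{eq:divJ}
\dv J=\varpi_0-\ind F/|F| .
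\end{equation}
Where $J\ne0$ we have $\nabla u=\nabla v$ and $J\cdot\nabla v<0$. Define
\[
a=b\,\mathrm{Id}+\frac{J\otimes J}{|J\cdot\nabla v|},
\]
with the second term equal to zero where $J=0$. By \eqref{eq:v},
\begin{equation}\label{eq:a}
a\nabla u=b\nabla u-J\ \text{ on }N,\qquad\lambda=b,\qquad\Lambda-b\le C\sum_I\frac{l_k}{A_k}|J_I| .
\end{equation}

\emph{Step 4: the parameters.} Suppose first that $1/p+1/q>2/(d-1)$. Choose $\nu\in(0,d-1)$ with $\nu/p+\nu/q>2$. Take
\[
M_k=1,\qquad A_k=4^{-k}\varepsilon_k^{\,\nu/p+1-d},
\]
which satisfies the requirement on $A_{k+1}/A_k$. Both $A_k$ and $\varepsilon_k$ decrease geometrically, so we can choose $\theta\ge0$ with $A_k^\theta\asymp\varepsilon_k^{\nu/q}$. The terms of \eqref{eq:leak} are then comparable to $\varepsilon_k^{\nu/p+\nu/q-2}$, so \eqref{eq:leak} holds.

The tubes of generation $k$ have total volume at most $C\varepsilon_k^{d-1}$. On them, \eqref{eq:a} gives $\Lambda\le C\varepsilon_k^{-\nu/p}$ and $1/\lambda\le C\varepsilon_k^{-\nu/q}$. Since $\nu<d-1$, and $a=\mathrm{Id}$ outside $N$, we have $a\in\mathcal A(p,q)$.

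If instead $(d,p,q)=(3,1,\infty)$, take $M_k=4^k$, $A_k=2^{-k}$ and $\theta=0$. The terms of \eqref{eq:leak} equal $2^{-k}$. We have $\lambda=1$ and $\int(\Lambda-1)\,dx\le C\sum_kl_k^2/A_k<\infty$, so $a\in\mathcal A(1,\infty)$.

\emph{Step 5: conclusion.} The functions $u_n$ converge to $u$ in $L^2$. Their gradients converge pointwise to $\nabla u$ on $N$ and vanish elsewhere. The part $b|\nabla u_n|^2$ of their energy density is dominated by the integrable function in \eqref{eq:dom}. By \eqref{eq:a}, the remaining part is dominated by $C\sum_I(l_k/A_k)|J_I|(A_k/r_k)^2$. The integral of this function is at most
\[
C\sum_kA_k\varepsilon_k^{-2}\le C\sum_k2^{-k+2k/d}<\infty .
\]
So $u\in\D$, and $u_n\to u$ in $\D$. By \eqref{eq:dom} again, $\dv(b\nabla u_n)$ converges in $L^1$ to a function $\Psi$ that vanishes outside $N$. Together with \eqref{eq:divJ} and \eqref{eq:a}, this gives
\[
\Q_\alpha(u,\varphi)=\int\phi\,\varphi\,dx,\qquad\text{where}\quad\phi=\alpha u-\Psi+\varpi_0-\ind F/|F|\in L^1(dx),
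\]
for all Lipschitz $\varphi$ with compact support.

Let $\psi\in C_c(\R^d)$. The function $\Ra\psi$ is a bounded element of $\D$. So it is the limit, in $\D$ and a.e., of uniformly bounded test functions $\varphi$. By symmetry,
\[
\int u\psi\,dx=\Q_\alpha(u,\Ra\psi)=\int\phi\,\Ra\psi\,dx=\int\psi\,\Ra\phi\,dx .
\]
Thus $\Ra\phi=u$ a.e. On $F$ we have $u=0$ and $\phi=-1/|F|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{teo:pq}]
If \eqref{eq:pq} holds, combine Lemma \ref{lem:suff} with Corollary \ref{cor:sym}. If it fails, Lemma \ref{lem:nec} provides $a\in\mathcal A(p,q)$ for which statement (e) of Theorem \ref{teo:main} is false.
\end{proof}

\begin{thebibliography}{99}\small
\bibitem[Azzam et~al.(2016)]{Az} J.~Azzam, S.~Hofmann, J.~M. Martell, S.~Mayboroda, M.~Mourgoglou, X.~Tolsa and A.~Volberg. Rectifiability of harmonic measure. \emph{Geom. Funct. Anal.} 26, 2016.
\bibitem[Barlow and Bass(1999)]{BB} M.~T. Barlow and R.~F. Bass. Brownian motion and harmonic analysis on Sierpinski carpets. \emph{Canad. J. Math.} 51, 1999.
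\bibitem[Bella and Sch\"affner(2021)]{BeS} P.~Bella and M.~Sch\"affner. Local boundedness and Harnack inequality for solutions of linear nonuniformly elliptic equations. \emph{Comm. Pure Appl. Math.} 74, 2021.
\bibitem[Blank and Hao(2015)]{BH} I.~Blank and Z.~Hao. The mean value theorem and basic properties of the obstacle problem for divergence form elliptic operators. \emph{Comm. Anal. Geom.} 23, 2015.
\bibitem[Blumenthal and Getoor(1968)]{BG} R.~M. Blumenthal and R.~K. Getoor. \emph{Markov Processes and Potential Theory}. Academic Press, 1968.
\bibitem[Bourgain(1987)]{Bo} J.~Bourgain. On the Hausdorff dimension of harmonic measure in higher dimension. \emph{Invent. Math.} 87, 1987.
\bibitem[Brezis and Strauss(1973)]{BS} H.~Brezis and W.~A. Strauss. Semi-linear second-order elliptic equations in $L^1$. \emph{J. Math. Soc. Japan} 25, 1973.
\bibitem[Camar-Eddine and Seppecher(2002)]{CS} M.~Camar-Eddine and P.~Seppecher. Closure of the set of diffusion functionals with respect to the Mosco-convergence. \emph{Math. Models Methods Appl. Sci.} 12, 2002.
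\bibitem[Christensen et~al.(2019)]{CCMS} S.~Christensen, F.~Crocce, E.~Mordecki and P.~Salminen. On optimal stopping of multidimensional diffusions. \emph{Stochastic Process. Appl.} 129, 2019.
\bibitem[Crocce(2012)]{Cr} F.~Crocce. \emph{Optimal Stopping for Strong Markov Processes: Explicit solutions and verification theorems for diffusions, multidimensional diffusions, and jump-processes}. Doctoral thesis, Universidad de la Rep\'ublica, 2012. arXiv:1405.7539.
\bibitem[Crocce and Mordecki(2019)]{CM} F.~Crocce and E.~Mordecki. An algorithm to solve optimal stopping problems for one-dimensional diffusions. arXiv:1909.10257, 2019.
\bibitem[Egami and Koike(2026)]{EK} M.~Egami and T.~Koike. A dual characterization and algorithm of general optimal stopping. arXiv:2610.09669, 2026.
\bibitem[Franchi et~al.(1998)]{FSS} B.~Franchi, R.~Serapioni and F.~Serra Cassano. Irregular solutions of linear degenerate elliptic equations. \emph{Potential Anal.} 9, 1998.
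\bibitem[Fukushima et~al.(2011)]{FOT} M.~Fukushima, Y.~Oshima and M.~Takeda. \emph{Dirichlet Forms and Symmetric Markov Processes}, 2nd ed. De Gruyter, 2011.
\bibitem[Garnett and Marshall(2005)]{GM} J.~B. Garnett and D.~E. Marshall. \emph{Harmonic Measure}. Cambridge University Press, 2005.
\bibitem[Gustafsson and Sakai(1994)]{GS} B.~Gustafsson and M.~Sakai. Properties of some balayage operators, with applications to quadrature domains and moving boundary problems. \emph{Nonlinear Anal.} 22, 1994.
\bibitem[Jacka and Norgilas(2019)]{JN} S.~D. Jacka and D.~Norgilas. On the compensator in the Doob--Meyer decomposition of the Snell envelope. \emph{SIAM J. Control Optim.} 57, 2019.
\bibitem[Kinderlehrer and Stampacchia(1980)]{KS} D.~Kinderlehrer and G.~Stampacchia. \emph{An Introduction to Variational Inequalities and Their Applications}. Academic Press, 1980.
\bibitem[Krylov(1980)]{Kr} N.~V. Krylov. \emph{Controlled Diffusion Processes}. Springer, 1980.
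\bibitem[Mordecki and Salminen(2007)]{MS} E.~Mordecki and P.~Salminen. Optimal stopping of Hunt and L\'evy processes. \emph{Stochastics} 79, 2007.
\bibitem[{\O}ksendal(1981)]{Ok} B.~{\O}ksendal. Brownian motion and sets of harmonic measure zero. \emph{Pacific J. Math.} 95, 1981.
\bibitem[Salminen(1985)]{Sal} P.~Salminen. Optimal stopping of one-dimensional diffusions. \emph{Math. Nachr.} 124, 1985.
\bibitem[Shiryaev(2008)]{Sh} A.~N. Shiryaev. \emph{Optimal Stopping Rules}. Springer, 2008.
\bibitem[Wolff(1993)]{W93} T.~H. Wolff. Plane harmonic measures live on sets of $\sigma$-finite length. \emph{Ark. Mat.} 31, 1993.
\bibitem[Wolff(1995)]{W95} T.~H. Wolff. Counterexamples with harmonic gradients in $\R^3$. In \emph{Essays on Fourier Analysis in Honor of Elias M. Stein}. Princeton University Press, 1995.
\end{thebibliography}

\end{document}
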